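# Exact Torsion-Adding Rules and Prescribed Asymptotic Winding Numbers for Periodic Window Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torsion-adding has been observed numerically along period-adding sequences of windows in driven oscillators. We prove it for orbits that linger near a saddle or a saddle-node, under explicit conditions, and identify the increments ρ and τ as the period and the torsion number of that orbit. For shrimp-shaped windows near a pair of homoclinic tangencies, we obtain the exact torsion number of each region. Torsion-adding then holds if and only if the saddle has positive multipliers, while the winding numbers always tend to τ/ρ. Finally, we prove without numerical input that the Morse oscillator, at any fixed forcing amplitude, has an infinite torsion-adding sequence of shrimps for every pair of positive integers with τ/ρ sufficiently small, and for each of the three skeleton types. It also has infinite period-adding sequences that violate torsion-adding.

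---

Chaotic regions in the parameter space of dissipative systems contain windows of stable periodic motion. These often form sequences whose periods grow by a constant ρ [1,2]. For driven oscillators, Englisch and Lauterborn found an empirical law for the torsion numbers along such a sequence [3]. Medeiros, Medrano-T, Caldas and de Souza [4] observed in the Morse oscillator that the torsion numbers of shrimp-shaped windows grow by a constant τ. Assuming this *torsion-adding*, they deduced that the winding numbers tend to τ/ρ and that all windows of a sequence share one skeleton. Further rules were later reported for Duffing and bubble oscillators [5]. To our knowledge, all these laws rest on numerical evidence.

On the rigorous side, Gonchenko, Li and Turaev showed that shrimps accumulate on a generically unfolded pair of homoclinic tangencies [6] (see also [7,8]). Their theorem assumes the tangencies and does not treat torsion. For the weakly forced Morse oscillator, Melnikov's method gives horseshoes [9]. Exponentially small separatrix splitting has been established in a related conservative scattering problem [10].

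Here we derive the torsion-adding rule and find when it fails (Results I and II). We then prove that the Morse equation of Ref. [4] has infinite shrimp sequences with prescribed increments and skeleton (Result III).

We consider
$$\ddot x+g(x,\dot x)=h(t),\qquad h(t+T)=h(t),\tag{1}$$
with smooth dependence on the variables and on parameters μ. Let $S$ be the stroboscopic map. We measure the angle $\phi\in\mathbb R$ of a tangent vector clockwise, in full turns, and follow it continuously in time. Along an orbit of period $mT$, the linearized flow gives an increasing map Φ with $\Phi(\phi+\frac12)=\Phi(\phi)+\frac12$. The torsion and winding numbers [11] are
$$n=\lim_{j\to\infty}\frac{\Phi^j(\phi)-\phi}{j},\qquad w=\frac nm.\tag{2}$$
They do not depend on the choice of positively oriented coordinates. If the Floquet multipliers are real, $n$ is the number of turns made by an eigenvector. It is an integer for positive multipliers and half an odd integer for negative ones.

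By a sequence of *shrimps* we mean windows whose rescaled return maps converge, with derivatives, to $Y\mapsto M_2-(M_1-Y^2)^2$ [6]. The main periodic orbit of the limit map satisfies
$$Y_2=M_1-Y_1^2,\qquad Y_1=M_2-Y_2^2,\tag{3}$$
and is stable for $|4Y_1Y_2|<1$. The skeleton $Y_1Y_2=0$ separates the four regions of Ref. [4]. Both $Y_j$ are negative in $A$, both are positive in $B$ (which ends at the cusp), and they have opposite signs in $C$ and $D$.

Let $P$ be a periodic orbit at $\mu_*$, with period ρ, torsion number τ and real multipliers $|\lambda|<|\gamma|$. This includes saddles, and also saddle-nodes on the boundary of a periodic region. Let $U$ be a sufficiently small closed disc centered at a point of $P$. Periodic orbits $\Gamma_k$ at parameters $\mu_k\to\mu_*$ *linger at* $P$ if each consists of $r$ excursions alternating with $r$ stays, as follows:

- The $j$th excursion has a duration independent of $k$, and its starting point converges.
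- The $j$th stay consists of $k_j\to\infty$ iterations of $S^\rho$ in $U$, with $k_1+\dots+k_r=k$.

Thus $m_k=\ell+\rho k$ for a constant ℓ, which is period-adding. An excursion is *critical* if, in the limit, it carries the dominant direction on leaving $U$ to the dominated direction on reentering $U$. These directions are constructed below. For a saddle, a critical excursion is a homoclinic tangency.

**Result I.** *If $r_c$ excursions are critical, there is a constant ν, with $\nu\pm r_c/4\in\frac12\mathbb Z$, such that for all large $k$*
$$|n_k-\tau k-\nu|\le r_c/4.\tag{4}$$
*Hence, in every case,*
$$w_k=\tau/\rho+O(1/k).\tag{5}$$
*Moreover, $n_{k+1}=n_k+\tau$ for large $k$ if $r_c=0$. The same holds if $r_c=1$, $\gamma>0$, and the multipliers of the $\Gamma_k$ are real and of one sign.*

The limit in Eq. (5) is in the spirit of Ruelle's continuity of rotation numbers [12], but exact increments require Eq. (4). Note that one excursion always gives $r_c\le1$, with no genericity assumption.

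To prove Result I, choose positively oriented coordinates $(\xi,\eta)$ centered in $U$. Let the η axis ($\phi=0$) be the eigendirection of γ, and the ξ axis ($\phi=\frac14$) that of λ. Let $\Phi_p$ be the action on angles of $DS^\rho$ at $p$, minus τ. At the center, it fixes the multiples of $\frac14$ and multiplies $\tan2\pi\phi$ by $\lambda/\gamma\in(0,1)$. We take $U$ so small that, for $p\in U$ and μ near $\mu_*$, the maps $\Phi_p$ and $\Phi_p^{-1}$ send $[-\frac18,\frac18]$ and $[\frac18,\frac38]$, respectively, into their interiors, contracting slopes uniformly.

The limit entry point of a stay has its forward orbit in $U$. It therefore carries a unique angle $\phi^s$ whose iterates remain in $[\frac18,\frac38]$. Likewise, the limit exit point carries a unique angle $\phi^u$ whose backward iterates remain in $[-\frac18,\frac18]$. These are the dominated and dominant directions.

A compact subset of $(\phi^s-\frac12,\phi^s)$ enters $(-\frac18,\frac18)$ in a bounded number of steps. By continuity it does so along $\Gamma_k$ too. It then contracts, and ends the stay within $o(1)$ of $\phi^u$.

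Let the $j$th limit excursion carry $\phi^u_j$ to $\Theta_j$. If $\Theta_j-l/2\in(\phi^s_j-\frac12,\phi_j^s)$ for an integer $l$, put $\nu_j^-=\nu_j^+=l/2$. In the critical case $\Theta_j=\phi_j^s+l/2$, put $\nu_j^-=l/2$ and $\nu_j^+=(l+1)/2$. For a small fixed $\varepsilon>0$ and large $k$, the excursion and the next stay map $[\phi_j^u-\varepsilon,\phi_j^u+\varepsilon]$ into
$$\tau k_j+[\phi_{j+1}^u-\varepsilon+\nu_j^-,\ \phi_{j+1}^u+\varepsilon+\nu_j^+].$$
All these maps are increasing and commute with translations by $\frac12$. Composing and iterating them gives $\sum\nu_j^-\le n_k-\tau k\le\sum\nu_j^+$, which is Eq. (4). If $r_c=1$, this interval contains exactly one integer and one half of an odd integer. For integer τ, the sign of the multipliers selects the same one for every $k$. This proves Result I.

Now we turn to shrimps. Let $P$ be a saddle with $\lambda\gamma<1$ and two distinct orbits of quadratic homoclinic tangency, unfolded independently by two parameters. Take its local invariant manifolds as the axes. The two excursions then have the form
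$$(\xi,\eta_j+y)\mapsto\big(\xi_j+b_jy+O(|\xi|+y^2),\ \mu_j+c_jy^2+O(|\xi|+|y|^3)\big),\tag{6}$$
where $b_jc_j\ne0$, the coefficients depend on μ, and the splittings $\mu_1,\mu_2$ serve as parameters. Put $k_1=\lceil k/2\rceil$ and $k_2=\lfloor k/2\rfloor$.

**Result II.** *For every large $k$ there is a shrimp of period $\ell+\rho k$, and these shrimps converge to $\mu=0$. On any compact set of $(Y_1,Y_2)$ off the skeleton, for large $k$, the torsion number is exactly*
$$\begin{gathered}n=\tau k+\nu+\tfrac14(\epsilon_1\operatorname{sgn}Y_1+\epsilon_2\operatorname{sgn}Y_2),\\ \epsilon_1=\operatorname{sgn}(b_1c_1c_2\gamma^{k_2}),\qquad \epsilon_2=\operatorname{sgn}(b_2c_1c_2\gamma^{k_1}).\end{gathered}\tag{7}$$

The existence of the shrimps is the theorem of Ref. [6]. We repeat the rescaling because we need its signs. Coordinates of any finite smoothness can be chosen [13] so that a stay of length $k_j$ from $(\xi,\eta)$ to $(\xi',\eta')$ is described by
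$$\xi'=\lambda^{k_j}[\xi+o(1)],\qquad \eta=\gamma^{-k_j}[\eta'+o(1)].\tag{8}$$
The remainders are functions of $(\xi,\eta',\mu)$ that tend to zero with their derivatives.

By the implicit function theorem, at some $\mu^0=O(|\gamma|^{-k/2})$ there is a periodic orbit whose excursions start at $y=0$, $\xi=\xi_j^0=O(|\lambda|^{k/2})$. At the start of excursion $j$, set
$$\begin{gathered}y=\alpha_jY_j,\qquad \xi=\xi_j^0+\alpha_j^2(\lambda\gamma)^{k/4}X_j,\qquad \mu_j=\mu_j^0-c_j\alpha_j^2M_j,\\ \alpha_1=-c_2\gamma^{k_2}\alpha_2^2,\qquad \alpha_2=-c_1\gamma^{k_1}\alpha_1^2,\end{gathered}\tag{9}$$
where $|\alpha_j|\asymp|\gamma|^{-k/2}$. Since $\lambda\gamma<1$, substitution in Eqs. (6) and (8) shows that excursion $j$, followed by its stay, converges with derivatives to $(X,Y)\mapsto(0,M_j-Y^2)$. This gives Eq. (3).

Off the skeleton, the dominant eigenvector is therefore nearly parallel to the η axis at the start of both excursions. Orient it so that $\phi\approx0$ at the start of excursion $j$. By Eq. (6), the excursion takes it near an angle $\nu_j$, independent of $k$, with $\sin2\pi\nu_j=\operatorname{sgn}b_j$. Every $\Phi_p$ maps $[\nu_j-\frac38,\nu_j+\frac38]$ into itself. Thus the vector ends the stay near $\tau k_j+\nu_j\pm\frac14$, and its η component has the sign $\mp\operatorname{sgn}(b_j\gamma^{k_j})$.

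By the rescaled map, that sign is also $\operatorname{sgn}(\gamma^{k_j}c_j\alpha_jY_j)$. Hence $\pm=-\operatorname{sgn}(b_jc_j\alpha_jY_j)=\epsilon_j\operatorname{sgn}Y_j$. Adding the two contributions gives Eq. (7) with $\nu=\nu_1+\nu_2$. No error remains, because both sides lie in $\frac12\mathbb Z$. This proves Result II.

Equation (7) gives $n_B-n_A\in\{0,1,-1\}$ and $|n_C-n_D|=1-|n_B-n_A|$. These are exactly the three skeleton types seen in Ref. [4].

- If $\gamma>0$, the $\epsilon_j$ are constant. All four regions obey torsion-adding, and the skeleton type is preserved.
- If $\gamma<0$, the two $\epsilon_j$ change sign in turn. In each region, the torsion increments repeat the pattern $\tau+\frac12,\tau+\frac12,\tau-\frac12,\tau-\frac12$, and all three skeleton types recur.

In the second case, successive windows approach $\mu=0$ from different sides. Torsion-adding is recovered on every fourth window.

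We now show that both cases occur in the Morse oscillator
$$\ddot x+d\dot x+8e^{-x}(1-e^{-x})=F\cos\omega t.\tag{10}$$
The parameters are $d$ and ω. The amplitude $F>0$ is fixed, and equals 2.5 in Ref. [4].

**Result III.** *There is a number $N_0(F)$ with the following property. For every $\tau\in\{\frac12,1,\frac32,\dots\}$ and every integer $\rho\ge N_0\tau$, the hypotheses of Result II hold at some $(d,\omega)$ with $d>0$, for a saddle of period ρ and torsion number τ. If τ is an integer, Eq. (10) therefore has an infinite sequence of shrimps with period increment ρ and torsion increment τ, and its skeleton type can be prescribed. Otherwise, it has an infinite period-adding sequence that violates torsion-adding. In both cases $w_k\to\tau/\rho$.*

The proof reduces the flow to a standard map and then constructs the orbits in that map. Rescale time by $\sqrt8$, and put $\Omega=\omega/\sqrt8$, $\delta=d/\sqrt8$, $f=F/8$. After a shift of time, the substitution $x=z+a\cos\theta$, with $\theta=\Omega t$ and $a=f/(\Omega\sqrt{\Omega^2+\delta^2})$, gives
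$$\ddot z+\delta\dot z=W(z+a\cos\theta),\qquad W(z)=e^{-2z}-e^{-z}.\tag{11}$$
This does not change torsion numbers. For a large integer $N$, we use the parameters
$$K=4\pi^2fN^3\Omega^{-2}e^{-\Omega},\qquad G=4\pi^2N^3\Omega^{-2}\delta,\tag{12}$$
with $K_0\le K\le2K_0$ and $0\le G\le K_0$, where $K_0$ is fixed.

We consider oscillations lasting about $N$ forcing periods. Let $\theta_j+2\pi Nj$ be the phase at the $j$th crossing of a section, defined below, near the inner turning point. We claim that
$$\theta_{j+1}-2\theta_j+\theta_{j-1}=K\sin\theta_j-G+e_N(\theta_{j-1},\theta_j,K,G),\tag{13}$$
where $e_N\to0$ with all derivatives as $N\to\infty$, uniformly for bounded $\theta_j-\theta_{j-1}$. Such maps are familiar as formal approximations [14]. Here the kick is exponentially small in Ω, so we use complex time, as in the theory of separatrix splitting [15].

Let $\Omega_0\sim3\ln N$ correspond to $K_0$, and put $L_0=2\pi N/\Omega_0$. We allow independent complex values
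$$|\Omega-\Omega_0|\le1,\qquad |L/L_0-1|\le3/\Omega_0,\qquad |a|\le2f/\Omega_0^2.$$
In estimates, Ω and $L$ stand for $\Omega_0$ and $L_0$, and constants do not depend on $N$. Both $e^{-\Omega}$ and δ are $O(\Omega^{-1}L^{-3})$.

*First, we construct exact undamped solutions over one oscillation.* The free oscillation of period $L=2\pi/\beta$ has energy $E=-\beta^2/2$ and is given by
$$e^{z_L(s)}=\frac{1-\sqrt{1-\beta^2}\cos\beta s}{\beta^2}=\frac{2\sqrt{1-\beta^2}}{\beta^2}\sin\frac{\beta(s-i\sigma)}2\,\sin\frac{\beta(s+i\sigma)}2,\tag{14}$$
where $\tanh\beta\sigma=\beta$, so that $\sigma=1+O(L^{-2})$.

Put $\sigma_j=1-j\kappa/\Omega_0$ for $j=1,2$, with κ a large constant. We work in the square with vertices $-\sigma_1$, $L+\sigma_1$ and $L/2\pm i(L/2+\sigma_1)$. There, the distance $R(s)$ to the singularities $\pm i\sigma$, $L\pm i\sigma$ is at least $\kappa/(2\Omega_0)$. Equation (14) gives $|e^{z_L}|\asymp R(1+R)$. Thus $e^{-z_L}$ and $e^{-2z_L}$ are $O(R^{-2})$, and $\psi=z_L'$ is $O(R^{-1})$.

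We seek solutions $Z=z_L(s)+\zeta(s,\theta)$, with $\dot s=1$. Writing $\mathcal D=\partial_s+\Omega\partial_\theta$ and $Q=W'(z_L)$, we need
$$\mathcal D^2\zeta=\mathcal N:=W(z_L+\zeta+a\cos\theta)-W(z_L)=Q\,(\zeta+a\cos\theta)+\mathcal M,\tag{15}$$
where $\mathcal M$ is the quadratic remainder. We impose $\zeta(L-s,-\theta)=\zeta(s,\theta)$ and $\mathcal D\zeta(0,0)=0$. For $u=\sum u_l(s)e^{il\theta}$, we write $|u|=\sum|u_l(s)|e^{|l|}$.

On the modes $l\neq0$, define $\mathcal D^{-1}$ by $\int^se^{il\Omega(s'-s)}u_l(s')\,ds'$. The path is the segment from the top vertex if $l>0$, and from the bottom vertex if $l<0$. The exponential is bounded by $e^{-\Omega_0|s-s'|/2}$, and $R(s)/R(s')\le1+\Omega_0|s-s'|$. Hence
$$|u|\le R^{-b}\quad\Longrightarrow\quad|\mathcal D^{-1}u|\lesssim\Omega^{-1}R^{-b}\qquad(b=2,3).\tag{16}$$

For the mean, we solve $u''-Qu=\chi$, with $u$ and χ even about $L/2$ and $u'(0)$ given. The homogeneous solutions $\psi_0=L^3\partial_Lz_L$ and $\psi_1=\psi+2\partial_Lz_L$ are even about $0$ and $L/2$, respectively. Their Wronskian is $-4\pi^2$, so
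$$-4\pi^2u=\psi_1(s)\Big[\psi_0(0)u'(0)+\int_0^s\psi_0\chi\Big]+\psi_0(s)\int_s^{L/2}\psi_1\chi.\tag{17}$$
This solution satisfies
$$|u|+R|u'|\lesssim(1+R^{-1})\big(|u'(0)|+\sup R^2|\chi|\big).\tag{18}$$
Indeed, on the left half of the square with $|s|\ge2$, Eq. (14) gives $\psi_0=O(|s|^2)$ and $\psi_1=O(|s|^{-1})$, with derivatives one power lower. Integration along segments proves Eq. (18) there, and also at $s=0$.

For $|s|\le2$, we use $Q\sim2(s\mp i\sigma)^{-2}$. Each half disc thus has a basis of solutions of sizes $O(R^{-1})$ and $O(R^2)$, with unit Wronskian and derivatives one power lower. On the segment from $0$ to $s$, convexity of the square gives $R(s')\gtrsim R(s)+|s-s'|$. Variation of constants from $0$ then contributes $R^{-1}+R^2\int R(s')^{-3}|ds'|\lesssim R^{-1}$, as required.

Now map ζ to the function whose oscillating part is $\mathcal D^{-2}\tilde{\mathcal N}$, where the tilde removes the mean. Its mean is given by Eq. (17), with χ the mean of $\mathcal M$ and $u'(0)=-\mathcal D^{-1}\tilde{\mathcal N}(0,0)$. This map preserves the symmetry.

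On the ball $\sup|\zeta|\le\Omega_0^{-2}$, we have $|\mathcal N|\lesssim\Omega^{-2}R^{-2}$ and $|\mathcal M|\lesssim\Omega^{-4}R^{-2}$. By Eqs. (16) and (18), whose constants are independent of κ, the image has size $O(\kappa^{-1}\Omega^{-2})$ and the Lipschitz constant is $O(\kappa^{-1})$. We fix κ large. The fixed point is holomorphic in all variables, is real for real data, and satisfies
$$|\zeta|+R|\mathcal D\zeta|\lesssim\Omega^{-2}.\tag{19}$$

*Second, we compute the mismatch between the end of one oscillation and the start of the next.* Put $\Delta=\zeta(s+L,\theta)-\zeta(s,\theta)$ and $\mathbf y=(\Delta,\mathcal D\Delta)$. The conditions imposed on ζ give $\mathbf y(0,0)=0$. Also $\mathcal D^2\Delta=(Q+\mathcal E)\Delta$, with $|\mathcal E|\lesssim\Omega^{-2}R^{-2}$.

As in Ref. [16], we integrate the Fourier modes along the imaginary axis, here from $-i\sigma_2$ to $i\sigma_2$. On this segment we may take $R=1-|s|$. If $\mathcal U$ is the propagator of $u''=Qu$, then
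$$\mathbf y_l(s)=e^{il\Omega(s_l-s)}\mathcal U(s,s_l)\mathbf y_l(s_l)+\int_{s_l}^se^{il\Omega(s'-s)}\mathcal U(s,s')\big(0,(\mathcal E\Delta)_l\big)\,ds',\tag{20}$$
where $s_l=i\sigma_2\operatorname{sgn}l$ and $s_0=0$. We use the norms
$$|\mathbf y|_s=R^{-2}|\Delta|+R^{-1}|\mathcal D\Delta|,\qquad \|\mathbf y\|=\sup_s e^{\Omega_0(\sigma_2-|s|)}|\mathbf y|_s.$$

Let $R_*$ be the maximum of $R$ between $s$ and $s'$. The local bases above bound $\mathcal U(s,s')$ by a constant times $(R_*/R(s))^3$. For every mode, the exponential in Eq. (20) and the weights together contribute $O(e^{-\Omega_0(R_*-R(s))})$. The product is bounded, since $R\ge1/\Omega_0$. Hence the integral terms have total norm
$$\lesssim\Omega^{-2}\|\mathbf y\|\int R^{-1}|ds|\lesssim\Omega^{-2}\ln\Omega\;\|\mathbf y\|.$$
By Eq. (19), the boundary terms with $l\ne0$ have total norm $O(1)$. The remaining one is controlled by these modes, because $\mathbf y_0(0)=-\sum_{l\neq0}\mathbf y_l(0)$. Therefore $\|\mathbf y\|=O(1)$, and $\mathbf y(0,\theta)=O(e^{-\Omega})$.

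The energy component $\Xi=\psi\mathcal D\Delta-\psi'\Delta$ is conserved by $\mathcal U$. Equation (20) thus gives
$$\Xi_{\pm1}(0)=e^{-\Omega\sigma_2}\big[\Xi_{\pm1}(\pm i\sigma_2)+o(1)\big],$$
while the modes $|l|\ge2$ total $o(e^{-\Omega})$ at $s=0$.

To find $\Xi_1(i\sigma_2)$, note that Eq. (15) implies $\mathcal D(\psi\mathcal D\zeta-\psi'\zeta)=a\psi''\cos\theta+\psi\mathcal M$. Integrate the first mode from the top vertex to $L+i\sigma_2$ and to $i\sigma_2$, and subtract. By Eq. (16), the term $\psi\mathcal M$ contributes $O(\Omega^{-2})$.

Since ψ has period $L$, the other two integrals form a contour passing counterclockwise below $i\sigma$. Closing it at the top, and dropping the vertex terms, costs $O(e^{-L})$. The principal part of $\psi''$ at $i\sigma$ is $2(s-i\sigma)^{-3}$, so
$$\Xi_1(i\sigma_2)=-i\pi a\Omega^2e^{-\Omega(\sigma-\sigma_2)}+O(\Omega^{-2}).$$
The mode $-1$ is computed in the same way and has the opposite sign. The mean is fixed by $\Xi(0,0)=0$. Thus
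$$\Xi(0,\theta)=e^{-\Omega}\big[2\pi a\Omega^2\sin\theta+o(1)\big].\tag{21}$$

*Third, we restore the damping and assemble the return map.* Put $V=\mathcal DZ$. Within distance $\frac14$ of the segment $[0,0.6L]$, and for $|L/L_0-1|\le2/\Omega_0$, Eq. (19) and Cauchy's estimates give
$$\begin{aligned}V,\ \partial_sZ&=\psi+O(\Omega^{-2}R^{-1}),&\qquad \partial_sV&=\psi'+O(\Omega^{-2}R^{-2}),\\ \partial_LZ&=\partial_Lz_L+O\big((\Omega L)^{-1}\big),&\qquad \partial_LV&=\partial_L\psi+O\big((\Omega LR)^{-1}\big).\end{aligned}\tag{22}$$
In particular, $\partial_LZ$ and $\partial_LV$ are $O(1/L)$.

The Wronskian $J=\partial_sZ\,\partial_LV-\partial_sV\,\partial_LZ$ satisfies $\mathcal DJ=0$. Evaluating it near $s=L/2$ gives $J=(dE/dL)(1+o(1))=4\pi^2L^{-3}(1+o(1))$. So $(s,L)$ are local coordinates at each θ. Near $s=0$ the real chart is injective, because $\partial_sV>0$ and $Z$ is monotone along the level curves of $V$.

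Our section is $s=0$, with coordinates θ and $I=\Omega L-2\pi N$, where $I$ is bounded. Equation (11) becomes
$$\dot L=-\delta V\partial_sZ/J,\qquad \dot s=1+\delta V\partial_LZ/J.\tag{23}$$
We have $\delta/J=O(1/\Omega)$ and
$$\int_0^{L/2}\psi^2ds\to\int_0^\infty\frac{4s^2\,ds}{(1+s^2)^2}=\pi.$$
Between $s=0$ and $s=L/2$, the variable $I$ therefore decreases by $G/2+o(1)$, while $\int|\dot s-1|\,dt=O(L^{-1}\ln L)$. By symmetry, the second half of the oscillation behaves in the same way in the coordinate $L-s$. The orbit reaches $s=L$ with $I$ replaced by $I-G+o(1)$, at the phase
$$\theta'=\theta+2\pi N+I-G/2+o(1).$$

The point $s=L$ differs from the point $s=0$, at the same $L$ and $\theta'$, by $\mathbf y(0,\theta')$. We integrate the inverse Jacobian of the chart along this displacement. By Eq. (22), $s$ changes by $O(1/L)$, and $L$ changes by $L^3[\Xi(0,\theta')+o(e^{-\Omega})]/4\pi^2$. Flowing for a further time $O(1/L)$ returns the orbit to the section. By Eq. (21), it arrives with
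$$I'=I-G+K\sin\theta'+o(1).$$

These estimates hold on a fixed small complex neighborhood of any compact real set of $(\theta,I,K,G)$. To see this, integrate Eq. (23) with θ as the independent variable, inside $|\operatorname{Im}\theta|<1$. Cauchy's estimates then give convergence of the derivatives, and eliminating $I$ proves Eq. (13). The argument is uniform if $a$ and δ are multiplied by a common factor in $[0,1]$, which multiplies $K$ and $G$ in the map by that factor.

*Fourth, we construct the saddle.* We use the anti-integrable method [17]. Restrict the parameters to the box $K\in[K_0,K_0+B_0]$, $G\in[1,1+B_0]$. We choose first $B_0$, then $K_0$, and then the lower bound on $N$ sufficiently large, all independently of ρ and τ.

Put $p=\lceil\tau\rceil$ and $N=\lfloor\rho/p\rfloor$, so that $N\ge N_0/2-1$. Define $\bar\theta_j=2\pi\lfloor j(\rho/p-N)\rfloor$, except that, when $p$ divides $j$, we add $6\pi$ for integer τ and $7\pi$ otherwise. The steps of this sequence are bounded by $9\pi$. For $|\theta_j-\bar\theta_j|\le1$, Eq. (13) reads
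$$\theta_j=\bar\theta_j+\cos\bar\theta_j\,\arcsin\frac{\theta_{j+1}-2\theta_j+\theta_{j-1}+G-e_N}{K}.\tag{24}$$
The right side is a contraction in the supremum norm, with constant $O(1/K_0)$. Its fixed point is a periodic orbit $P$ with $\theta_j-\bar\theta_j=O(1/K_0)$. It makes $p$ oscillations in ρ forcing periods. This period is minimal, since exactly one of the $p$ oscillations is the longest.

Variations $u_j$ of the phases obey
$$u_{j+1}+(1+o(1))u_{j-1}=(2+K\cos\theta_j+o(1))u_j.$$
Thus $|u_j|\ge|u_{j-1}|$ implies $u_{j+1}/u_j=K\cos\theta_j+O(1)$, and the same holds backward. Hence $P$ is a saddle. Liouville's formula gives $\lambda\gamma=e^{-d\rho T}<1$.

To find its torsion, follow the unstable eigenvector through one oscillation, and put $\Lambda=u_{j+1}/u_j$. Then $1\le|\Lambda|\le3K_0$. On the section, $\partial_s(Z,V)=(0,2)+o(1)$ and $\partial_L(Z,V)=o(1)$. So, at both ends of the oscillation, the tangent vector at fixed time is nearly parallel to the $\dot z$ axis. Its turning is therefore within $o(1)$ of a multiple of $\frac12$. By continuity, this multiple does not change when we scale $a$ and δ to zero, keeping the initial $(\theta,I)$ and Λ fixed.

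For $a=\delta=0$, the variation is proportional to $u=-\psi+(\Lambda-1)\partial_Lz_L$. At the two ends, $(u,u')$ equals
$$\big((\Lambda-1)\partial_Lz_L(0),\,-\psi'(0)\big)\qquad\text{and}\qquad\big((\Lambda-1)\partial_Lz_L(0),\,-\Lambda\psi'(0)\big),$$
where $\partial_Lz_L(0)<0<\psi'(0)$. For $\Lambda=1$, the vector is tangent to the closed orbit and makes one clockwise turn. As Λ decreases through zero, the final vector swings counterclockwise from downward to upward. The turning is thus 1 for $\Lambda>0$ and $\frac12$ for $\Lambda<0$.

We have $\operatorname{sgn}\Lambda=\cos\bar\theta_j$, and the small deviations at successive crossings cancel in the sum. So $P$ has torsion number $p$ for integer τ and $p-\frac12$ otherwise. In both cases this equals τ.

*Finally, we construct the two tangencies.* They come from the two folds of the sine, as in the conservative standard map [18]. Prescribe $\theta_0$ with $|\theta_0-\bar\theta_0|\le0.6K_0$, and solve Eq. (24) only for $j\ne0$. The argument of the arcsine remains below $\frac34$ in modulus, so the contraction persists. Since it couples only neighbors, the solution approaches $P$ exponentially as $j\to\pm\infty$. The first and second derivatives of $\theta_{\pm1}$ with respect to $(\theta_0,K,G)$ are $O(1/K_0)$.

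The curve $(\theta_0,\theta_1)$ lies in the stable manifold of $P$. The curve $(\theta_{-1},\theta_0)$ lies in the unstable manifold, and its image is $(\theta_0,\theta_1+\Psi)$, where
$$\Psi(\theta_0)=K\sin\theta_0-G+2\theta_0-\theta_1-\theta_{-1}+e_N.\tag{25}$$
For integers $l_\pm$, this function has nondegenerate extrema within $O(1/K_0)$ of $\pm\pi/2+2\pi l_\pm$. The extreme values satisfy
$$\Psi_\pm=\pm K-G+4\pi l_\pm+O(1),\qquad \nabla_{K,G}\Psi_\pm=(\pm1,-1)+O(1/K_0),\tag{26}$$
where the $O(1)$ term is bounded by an absolute constant.

Choose $l_\pm$ so that both $\Psi_\pm$ are bounded by an absolute constant at the center of the box. Then $2\pi l_\pm=\mp K_0/2+O(B_0)$, which is in the allowed range of $\theta_0$. For large $B_0$, Eq. (26) gives a common zero of $\Psi_+$ and $\Psi_-$ inside the box, with independent gradients. At this point, $P$ has two quadratic homoclinic tangencies, unfolded independently. They are distinct orbits, because $\sin\theta_j$ comes close to $+1$ only on the first and to $-1$ only on the second. Thus Result II applies.

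It remains to prescribe the skeleton for integer τ. On the first homoclinic orbit, we may add π to $\bar\theta_{-1}$, to $\bar\theta_1$, or to both, and the construction is unchanged. The signs $\varsigma_\pm=\operatorname{sgn}\cos\theta_{\pm1}$ are therefore free, while $\cos\theta_j>0$ for $|j|\ge2$. Orient the axes at $P$ continuously over the box.

The vector tangent to both manifolds decays in both directions away from $j=0$. The ratios $u_{j\pm1}/u_j$ found above then show that $\operatorname{sgn}b_1$ is a fixed sign times $\varsigma_-\varsigma_+$. The offset $(0,\Psi)$ expands forward, so $\operatorname{sgn}c_1$ is a fixed sign times $\varsigma_+$. The signs of $b_2$ and $c_2$ are unaffected. By Eq. (7), $\epsilon_1$ and $\epsilon_2$ are fixed signs times $\varsigma_-$ and $\varsigma_+$, respectively. All four pairs occur, which proves Result III.

In summary, for sequences that linger at a periodic orbit, the asymptotic winding number τ/ρ is the winding number of that orbit. This limit does not require torsion-adding. For shrimps near a pair of tangencies, Eq. (7) gives the torsion of every region and shows that torsion-adding holds exactly when the saddle has positive multipliers.

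For the Morse oscillator with $F=2.5$, or any other fixed amplitude, every rational number in $(0,1/N_0]$ is the asymptotic winding number of infinite torsion-adding sequences of all three skeleton types. Our sequences lie at high frequency and weak damping, with $\omega\sim3\sqrt8\,\ln(\rho/\tau)$ and $d\asymp\omega^2(\tau/\rho)^3$. We have not estimated $N_0$, nor verified the lingering hypothesis for the two particular sequences plotted in Ref. [4].

---

[1] K. Kaneko, Prog. Theor. Phys. **68**, 669 (1982).

[2] C. Bonatto and J. A. C. Gallas, Phys. Rev. E **75**, 055204(R) (2007).

[3] V. Englisch and W. Lauterborn, Phys. Rev. A **44**, 916 (1991).

[4] E. S. Medeiros, R. O. Medrano-T, I. L. Caldas, and S. L. T. de Souza, arXiv:1210.5883.

[5] V. Englisch, U. Parlitz, and W. Lauterborn, Phys. Rev. E **92**, 022907 (2015).

[6] S. Gonchenko, D. Li, and D. Turaev, arXiv:2212.03964, Theorem 1.

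[7] P. Berger, arXiv:1801.05628.

[8] S. V. Gonchenko, C. Simó, and A. Vieiro, Nonlinearity **26**, 621 (2013).

[9] V. Krajňák and S. Wiggins, arXiv:1905.04059.

[10] F. Borondo, E. Fontich, and P. Martín, arXiv:2401.05795.

[11] U. Parlitz and W. Lauterborn, Z. Naturforsch. A **41**, 605 (1986).

[12] D. Ruelle, Ann. Inst. H. Poincaré Phys. Théor. **42**, 109 (1985).

[13] S. V. Gonchenko, L. P. Shilnikov, and D. V. Turaev, Nonlinearity **21**, 923 (2008).

[14] B. V. Chirikov, Phys. Rep. **52**, 263 (1979); R. Graham and M. Höhnerbach, Phys. Rev. A **43**, 3966 (1991).

[15] I. Baldomá, E. Fontich, M. Guardia, and T. M. Seara, arXiv:1201.5152, and references therein.

[16] O. M. L. Gomide, M. Guardia, T. M. Seara, and C. Zeng, arXiv:2107.14462.

[17] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[18] P. Duarte, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 359 (1994).
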